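\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem*{remark*}{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\dmu}{\,\mathrm{d}\mu}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lin}{Lin}

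\title{Global coordinates on the universal affine bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Filip and Tosatti attach to a compact complex manifold with a probability measure an affine bundle on which every closed $(1,1)$-form has a canonical potential.
We give a short proof of their theorem, in which the open mapping and Hahn--Banach theorems replace Gauduchon metrics and Green functions.
Finitely many potentials trivialize the bundle, and its properties are read off in these coordinates.
We also give a direct proof of their application to universal torsors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a compact connected complex manifold $X$, a closed real $(1,1)$-form has a global $dd^c$-potential exactly when its Bott--Chern class vanishes.
A probability measure $\mu$ then singles out the potential of mean zero.
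Filip and Tosatti \cite{FT} extended this normalization to all classes at once.
Their potentials live on an affine bundle $E\to X$, whose fiber over $x$ consists of the currents $\beta$ solving $dd^c\beta=\delta_x-\mu$, taken modulo components of boundaries.

The bundle is an archimedean counterpart of the universal torsor of Colliot-Th\'el\`ene and Sansuc \cite{CTS}.
It was introduced to study whether automorphism groups of Calabi--Yau manifolds lift to that torsor.

This note gives a short proof of the main theorem of \cite{FT}, stated below as Theorem~\ref{thm:main}.
The original proof, the only one we know of, goes through a ``Green section'' of $E$.
It takes a Gauduchon metric \cite{Gau} and the Green function of its Laplacian, and reaches a general $\mu$ by smoothing and weak compactness of distributions.
It then solves another elliptic equation to show that the section is smooth, and corrects the section locally to make it pluriharmonic.

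None of these steps is needed.
Choose forms $\alpha_1,\dots,\alpha_h$ representing a basis of Bott--Chern cohomology.
Every closed $(1,1)$-form has a unique expression
\[
	\alpha=dd^cu_\alpha+\sum_i c_i(\alpha)\,\alpha_i,\qquad \int_Xu_\alpha\dmu=0.
\]
By the open mapping theorem, $u_\alpha$ depends continuously on $\alpha$.
The functional $\alpha\mapsto u_\alpha(x)$ therefore extends to a current, and this current solves $dd^c\beta=\delta_x-\mu$.
No regularity in $x$ has to be proved, because $u_\alpha$ is smooth to begin with.

Functoriality of $E$ (Theorem~\ref{thm:functorial}) follows at once.
Section~\ref{sec:torsor} proves the application to universal torsors (Theorem~\ref{thm:torsor}) without using $E$.

\begin{remark*}[Sources]
\leavevmode
\begin{enumerate}
\item The three theorems, and the definitions of $E$ and of its potentials, are due to Filip and Tosatti.
The formal arguments for classifying maps and functoriality are also theirs in substance.

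\item Once the Green section is available, \cite[\S2.2]{FT} uses the above decomposition of $\alpha$ algebraically, and uses potentials as local coordinates.
It also motivates $E$ by informally dualizing an exact sequence.
What we add is the observation that the decomposition is automatically continuous, and that this alone replaces the analysis.

\item Deducing an estimate from finite-dimensionality of cohomology, by the open mapping theorem, is a classical device; see Serre \cite{Ser}.
Harvey and Lawson \cite{HL} combined it with the Hahn--Banach theorem to study currents of bidimension $(1,1)$.
\end{enumerate}
\end{remark*}

\section{The bundle and its coordinates}

\subsection{Definitions and statements}

Fix a compact connected complex manifold $X$ and a probability measure $\mu$ on it.
Functions, forms and currents are real unless stated otherwise.

\subsubsection{Forms and currents}
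Let $\cA^{1,1}(X)$ be the Fr\'echet space of smooth $(1,1)$-forms, and $\cZ^{1,1}(X)$ the closed subspace on which $d$ vanishes.
The continuous dual of $\cA^{1,1}(X)$ is the space $\cA_{1,1}(X)$ of currents of bidimension $(1,1)$.
For such a current, the distribution $dd^c\beta$ is given by $\ip{dd^c\beta,u}=\ip{\beta,dd^cu}$.

Let $\cB_{1,1}(X)\subset\cA_{1,1}(X)$ consist of the functionals $\alpha\mapsto\ip{R,d\alpha}$, with $R$ a current of dimension $3$.
These are the $(1,1)$-components of boundaries, written $\partial\overline S+\overline\partial S$ in \cite{FT}.
They vanish on $\cZ^{1,1}(X)$, and in particular are $dd^c$-closed.

\subsubsection{Cohomology and duality}
\label{sssec:duality}
The Bott--Chern cohomology and Aeppli homology groups are
\[
	H^{1,1}(X):=\frac{\cZ^{1,1}(X)}{dd^cC^\infty(X)},\qquad
	V=H_{1,1}(X):=\frac{\cA_{1,1}(X)\cap\ker dd^c}{\cB_{1,1}(X)}.
\]
As in \cite{FT}, the statement of the theorem presupposes a standard fact: \emph{these spaces are finite-dimensional, and evaluation of currents on forms is a perfect pairing between them} (see \cite[\S2.1]{Ang}).
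We use no other cohomological input.
Remark~\ref{rmk:duality} recalls a proof of this fact that involves no metric.

\subsubsection{Affine bundles}
A smooth bundle $E\to X$ is \emph{affine over $V$} if $V$ acts smoothly on $E$, simply transitively on each fiber.
For $a\in H^{1,1}(X)$, a function $F$ on $E$ is \emph{$a$-homogeneous} if $F(e+v)=F(e)+\ip{a,v}$ for all $e\in E$ and $v\in V$.
Such a function descends to $E/a^\perp$, where $a^\perp\subset V$ is the kernel of $a$.
The affine functions on the fibers of $E$ form a vector bundle $\Lin(E)\to X$.

\subsubsection{Metrics on line bundles}
Let $L$ be a holomorphic line bundle and $\pi\colon L^\times\to X$ its bundle of nonzero vectors.
We record a smooth metric by its log-norm $\phi\colon L^\times\to\bR$.
Its curvature $\omega_\phi\in\cZ^{1,1}(X)$ is defined by $\pi^*\omega_\phi=dd^c\phi$, with the constant factor in $d^c$ (sign included) chosen so that $[\omega_\phi]=c_1(L)$.
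Any other metric is $\phi+\pi^*f$ with $f\in C^\infty(X)$, and has curvature $\omega_\phi+dd^cf$.

\subsubsection{The fibers}
For $x\in X$ put
\[
	E(x):=\{\beta\in\cA_{1,1}(X)\colon dd^c\beta=\delta_x-\mu\}\big/\cB_{1,1}(X).
\]
By definition, $E(x)$ is either empty or a coset of $V$ in $\cA_{1,1}(X)/\cB_{1,1}(X)$.
Let $E$ be the disjoint union of these sets, with projection $p\colon E\to X$.

\begin{theorem}[The universal bundle, \cite{FT}]
\label{thm:main}
The set $E$ has the structure of a smooth bundle over $X$, affine over $V$, for which the following hold.
\begin{description}
\item[Pluriharmonic sections]
The smooth sections of $E$ contain a subsheaf $\cP_E$, with nonempty stalks, such that $dd^c\ip{a,s_1-s_2}=0$ for all $s_1,s_2\in\cP_E(U)$ and $a\in H^{1,1}(X)$.

\item[Canonical potentials]
There is a continuous linear map
\[
	\Phi\colon\cZ^{1,1}(X)\to C^\infty(X;\Lin(E))\subset C^\infty(E;\bR)
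\]
of Fr\'echet spaces such that each $\Phi(\alpha)$ is $[\alpha]$-homogeneous and
\begin{equation}
\label{eqn:potential}
	dd^c\big(s^*\Phi(\alpha)\big)=\alpha|_U\qquad\text{for all }s\in\cP_E(U).
\end{equation}

\item[Normalization]
If $u\in C^\infty(X)$ and $\int_Xu\dmu=0$, then $\Phi(dd^cu)=p^*u$.

\item[Universality for metrized line bundles]
Let $\phi$ be a metric on a holomorphic line bundle $L$ with $c_1(L)\neq0$ in $H^{1,1}(X)$.
Exactly one map $cl_\phi\colon L^\times\to E/c_1(L)^\perp$ over $X$ satisfies $cl_\phi^*\Phi(\omega_\phi)=\phi$, and it is smooth.
For a second metric $\psi$, the maps $cl_\psi$ and $cl_\phi$ differ by the constant translation given by
\[
	\ip{c_1(L),cl_\psi-cl_\phi}=\int_X(\psi-\phi)\dmu.
\]
\end{description}
\end{theorem}

\begin{remark}[On the hypotheses]
Connectedness is implicit in \cite{FT}.
It is necessary, since $dd^c\beta$ has mass zero on each component of $X$.
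The abstract and introduction of \cite{FT} speak of $dd^c$-closed forms, but the theorem there concerns $d$-closed ones, as \eqref{eqn:potential} requires.
\end{remark}

\begin{theorem}[Functoriality, \cite{FT}]
\label{thm:functorial}
Let $(X,\mu_X)$ and $(Y,\mu_Y)$ be as above, and let $f\colon X\to Y$ be holomorphic with $f_*\mu_X=\mu_Y$.
Pushforward of currents defines a smooth map $f_E\colon E_X\to E_Y$ over $f$, and
\[
	f_E(e+v)=f_E(e)+f_*v,\qquad f_E^*\Phi_Y(\alpha)=\Phi_X(f^*\alpha)
\]
for all $e\in E_X$, $v\in H_{1,1}(X)$ and $\alpha\in\cZ^{1,1}(Y)$.
\end{theorem}

\subsection{Proofs of the statements}

We use two textbook results \cite[2.12 and 3.6]{Rud}.
The open mapping theorem says that a continuous linear surjection of Fr\'echet spaces is open.
The Hahn--Banach theorem says that a continuous linear functional on a subspace of a Fr\'echet space extends continuously to the whole space.

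\subsubsection{Potentials and normalization}
For $\alpha\in\cZ^{1,1}(X)$, define a function on the set $E$ by
\[
	\Phi(\alpha)([\beta]):=\ip{\beta,\alpha}.
\]
This is well defined because $\cB_{1,1}(X)$ vanishes on closed forms.
It is linear in $\alpha$ and $[\alpha]$-homogeneous.
For $[\beta]\in E(x)$ we have $\ip{\beta,dd^cu}=\ip{\delta_x-\mu,u}$, that is,
\begin{equation}
\label{eqn:normalization}
	\Phi(dd^cu)=p^*u-\int_Xu\dmu\qquad\text{for all }u\in C^\infty(X).
\end{equation}
This is the normalization property.

Now fix $\alpha_1,\dots,\alpha_h\in\cZ^{1,1}(X)$ representing a basis of $H^{1,1}(X)$, and put $t_i:=\Phi(\alpha_i)$.

\begin{proposition}[Global coordinates]
\label{prop:coordinates}
\leavevmode
\begin{enumerate}
\item Each $\alpha\in\cZ^{1,1}(X)$ is uniquely of the form $dd^cu_\alpha+\sum_ic_i(\alpha)\alpha_i$, with $c_i(\alpha)\in\bR$ and $u_\alpha\in C^\infty(X)$ of $\mu$-mean zero.
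Both $u_\alpha$ and $c_i(\alpha)$ are linear and continuous in $\alpha$.

\item The map $(p,t_1,\dots,t_h)\colon E\to X\times\bR^h$ is a bijection.
In these coordinates,
\begin{equation}
\label{eqn:formula}
	\Phi(\alpha)(x,t)=u_\alpha(x)+\sum_ic_i(\alpha)\,t_i.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), let $C^\infty_\mu\subset C^\infty(X)$ be the closed subspace of functions of $\mu$-mean zero.
Consider the continuous linear map of Fr\'echet spaces
\[
	C^\infty_\mu\oplus\bR^h\to\cZ^{1,1}(X),\qquad(u,c)\mapsto dd^cu+\sum_ic_i\alpha_i.
\]
It is surjective because the $[\alpha_i]$ span $H^{1,1}(X)$ and $dd^c$ kills constants.
It is injective because the $[\alpha_i]$ are independent and, by the maximum principle, pluriharmonic functions on $X$ are constant.
By the open mapping theorem, its inverse is continuous.

For (ii), fix $x\in X$.
By (i) and the Hahn--Banach theorem, the functional $\alpha\mapsto u_\alpha(x)$ extends to a current $\beta\in\cA_{1,1}(X)$.
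For $f\in C^\infty(X)$,
\[
	\ip{dd^c\beta,f}=u_{dd^cf}(x)=f(x)-\int_Xf\dmu.
\]
Thus $E(x)$ is nonempty, and so is a coset of $V$.
On this coset $(t_1,\dots,t_h)$ is an affine map whose linear part is the isomorphism $V\to\bR^h$, $v\mapsto(\ip{[\alpha_i],v})_i$.
It is therefore a bijection.
Formula \eqref{eqn:formula} follows by applying $\Phi$ to the decomposition in (i) and using \eqref{eqn:normalization}.
\end{proof}

\subsubsection{Smooth structure and continuity}
\label{sssec:smooth}
Declare the bijection $E\to X\times\bR^h$ to be a diffeomorphism.
Since $V$ acts by translations of $\bR^h$, this makes $E$ a smooth bundle, affine over $V$.
By \eqref{eqn:formula}, the coefficients of $\Phi(\alpha)$ in the frame $1,t_1,\dots,t_h$ of $\Lin(E)$ are $u_\alpha,c_1(\alpha),\dots,c_h(\alpha)$.
So $\Phi$ takes values in $C^\infty(X;\Lin(E))$, and it is continuous by Proposition~\ref{prop:coordinates}(i).

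It follows that a map $g$ from a manifold to $E$ is smooth if and only if $p\circ g$ and all the $\Phi(\alpha)\circ g$ are smooth.
Hence the smooth structure does not depend on the $\alpha_i$, and it agrees with the one in \cite{FT}.

\subsubsection{Pluriharmonic sections}
Let $\cP_E(U)$ be the set of smooth sections $s(x)=(x,\psi_1(x),\dots,\psi_h(x))$ over $U$ with $dd^c\psi_i=\alpha_i|_U$ for all $i$.
This is a sheaf, and its stalks are nonempty by the local $dd^c$-lemma.
For such a section, \eqref{eqn:formula} gives
\[
	dd^c\big(s^*\Phi(\alpha)\big)=dd^cu_\alpha+\sum_ic_i(\alpha)\,\alpha_i=\alpha\quad\text{on }U,
\]
which is \eqref{eqn:potential}.
Subtracting this identity for two sections and using homogeneity gives $dd^c\ip{[\alpha],s_1-s_2}=0$.
Conversely, a smooth section that satisfies the identity for all $\alpha$ lies in $\cP_E$, so the sheaf does not depend on the $\alpha_i$ either.

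\subsubsection{Classifying maps}
Since $\Phi(\omega_\phi)$ is homogeneous for the nonzero class $c_1(L)$, the map
\[
	\big(p,\Phi(\omega_\phi)\big)\colon E/c_1(L)^\perp\to X\times\bR
\]
is a diffeomorphism.
In this trivialization the conditions on $cl_\phi$ read $cl_\phi=(\pi,\phi)$, which gives existence, uniqueness and smoothness.

Let $\psi=\phi+\pi^*f$ and $m=\int_Xf\dmu$.
By \eqref{eqn:normalization} we have $\Phi(\omega_\phi)=\Phi(\omega_\psi)-p^*f+m$, and so
\[
	\ip{c_1(L),cl_\psi-cl_\phi}
	=cl_\psi^*\Phi(\omega_\phi)-cl_\phi^*\Phi(\omega_\phi)
	=(\psi-\pi^*f+m)-\phi=m.
\]
This completes the proof of Theorem~\ref{thm:main}.\qed

\subsubsection{Functoriality}
In the setting of Theorem~\ref{thm:functorial}, the linear map $f_*$ on currents commutes with $dd^c$.
It sends $\cB_{1,1}(X)$ into $\cB_{1,1}(Y)$, and $\delta_x-\mu_X$ to $\delta_{f(x)}-\mu_Y$.
It therefore induces a map $f_E$ over $f$ that satisfies the first identity.
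The second identity is the definition $\ip{f_*\beta,\alpha}=\ip{\beta,f^*\alpha}$.
By the criterion in \S\ref{sssec:smooth}, it implies that $f_E$ is smooth.\qed

\begin{remark}[On the standard duality]
\label{rmk:duality}
No Green operator is hidden in the fact quoted in \S\ref{sssec:duality}.
For completeness we recall, in the manner of \cite{HL}, how it follows from the Cartan--Serre theorem \cite{CS} that $\dim H^q(X,\cO_X)<\infty$ for all $q$.

Let $\cA^0$ and $\cP$ be the sheaves of smooth and of pluriharmonic functions, and $\cW$ the sheaf of closed real forms of type $(2,1)+(1,2)$.
The Poincar\'e and Dolbeault lemmas give exact sequences (see \cite[Lemme~4.1]{Sch})
\begin{gather*}
	0\to\bR\to\cO_X\xrightarrow{\operatorname{Im}}\cP\to0,\\
	0\to\cP\to\cA^0\xrightarrow{dd^c}\cA^{1,1}\xrightarrow{d}\cW\to0.
\end{gather*}
By the first, every $H^q(X,\cP)$ is finite-dimensional.
Since $\cA^0$ and $\cA^{1,1}$ are fine, the second gives
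\[
	H^1(X,\cP)=H^{1,1}(X),\qquad H^2(X,\cP)=\cW(X)/d\cA^{1,1}(X).
\]
In particular $\dim H^{1,1}(X)<\infty$, which is all that Proposition~\ref{prop:coordinates}(i) needs.
Hahn--Banach extensions of the functionals $c_i$ are $dd^c$-closed currents, so $V\to H^{1,1}(X)^\vee$ is surjective.

For injectivity, suppose that $\beta\in\cA_{1,1}(X)$ vanishes on $\cZ^{1,1}(X)$.
Let $Q$ be a finite-dimensional complement of $d\cA^{1,1}(X)$ in the Fr\'echet space $\cW(X)$.
The surjection $\cA^{1,1}(X)\oplus Q\to\cW(X)$, $(\alpha,w)\mapsto d\alpha+w$, is open and has kernel $\cZ^{1,1}(X)\oplus0$.
So $(\alpha,w)\mapsto\ip{\beta,\alpha}$ descends to a continuous functional on $\cW(X)$.
Extend it to a current $R$ of dimension $3$.
Then $\ip{\beta,\alpha}=\ip{R,d\alpha}$ for all $\alpha$, that is, $\beta\in\cB_{1,1}(X)$.
\end{remark}

\section{An application}
\label{sec:torsor}

\subsection{Lifts to the universal torsor}

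In \cite[\S3.2]{FT}, the bundle $E$ is used to reduce the obstruction to lifting a group action to a compact torus.
The standard device of averaging a cocycle against an invariant measure gives this directly.

\subsubsection{Setup}
Assume that $N=\Pic(X)$ is free abelian with basis $L_1,\dots,L_\rho$, as in \cite[\S3.2]{FT}.
Put $\bT=\Hom(N,\bC^\times)$ and $M=\Hom(N,\bR)$.
The homomorphism $\log|\cdot|\colon\bT\to M$ is surjective, and its kernel is the compact torus $\bT^c$.
The universal torsor is the principal $\bT$-bundle
\[
	\cU=L_1^\times\times_X\dots\times_XL_\rho^\times.
\]

An automorphism $\gamma$ of $X$ acts on $\bT$ and on $M$ by the transpose $\gamma_*$ of $\gamma^*\colon N\to N$.
A \emph{lift} of $\gamma$ is a biholomorphism $g$ of $\cU$ over $\gamma$ with $g(\tau z)=\gamma_*(\tau)g(z)$ for $\tau\in\bT$.
Lifts exist: choose isomorphisms $\bigotimes_jL_j^{\otimes a_{ij}}\cong\gamma^*L_i$ and set $g(z)_i=\bigotimes_jz_j^{\otimes a_{ij}}$.
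A lift of the identity is multiplication by a holomorphic map $X\to\bT$, which is constant.
So the lifts of the elements of a subgroup $\Gamma\subset\Aut(X)$ form an extension
\[
	1\to\bT\to\widetilde\Gamma\to\Gamma\to1.
\]

\begin{theorem}[Reduction to the compact torus, \cite{FT}]
\label{thm:torsor}
If $\Gamma$ preserves $\mu$, then its elements have lifts $\tilde\gamma$ such that
\[
	\widetilde{\gamma_1\gamma_2}\cdot\tilde\gamma_2^{-1}\tilde\gamma_1^{-1}\in\bT^c
	\qquad\text{for all }\gamma_1,\gamma_2\in\Gamma.
\]
\end{theorem}

\begin{proof}
Metrics on the $L_i$ give a smooth map $\phi\colon\cU\to M$ with $\phi(\tau z)=\log|\tau|+\phi(z)$.
For a lift $g$ of $\gamma$, the map $F_g:=\phi\circ g-\gamma_*\circ\phi$ is $\bT$-invariant, so it descends to $X$.
These maps satisfy $F_{g_1g_2}=F_{g_1}\circ\gamma_2+(\gamma_1)_*\circ F_{g_2}$.
Since $\mu$ is invariant, their averages $m(g):=\int_XF_g\dmu$ satisfy
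\[
	m(g_1g_2)=m(g_1)+(\gamma_1)_*m(g_2),\qquad m(\tau)=\log|\tau|\quad\text{for }\tau\in\bT.
\]
Hence $m^{-1}(0)$ is a subgroup of $\widetilde\Gamma$ that meets $\bT$ in $\bT^c$.
It surjects onto $\Gamma$, because $m(\tau g)=\log|\tau|+m(g)$.
Choose each $\tilde\gamma$ in this subgroup.
\end{proof}

\end{document}
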